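\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}

\title{The Asymptotically Exact Approximation Ratio of the $k$-Opt Heuristic for the Euclidean TSP in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-Opt heuristic shortens a traveling salesman tour by exchanging up to $k$ edges at a time. For constant $k$ and $n$ cities in the Euclidean plane, Brodowsky, Hougardy, and Zhong showed that its approximation ratio is $\Theta(\log n/\log\log n)$. In higher dimensions the best upper bound was $O(\log n)$. We determine the ratio, including its leading constant, for every dimension $d\ge2$ and every $k$. It is $(2+o(1))\log n/\log\log n$ for $k=2$, and $(1+o(1))\log n/\log(k\log n)+O(1)$ for $3\le k\le n$. The error terms are uniform in $d$ and $k$. The upper bound extends to all norms in fixed dimension and to doubling metrics, and for large $k$ to all metrics.
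\end{abstract}

\section{Introduction}

In the Traveling Salesman Problem (TSP) one looks for a shortest tour through $n$ cities. In the \emph{metric TSP} the cities form a metric space, and in the \emph{$d$-dimensional Euclidean TSP} they are points of $\mathbb{R}^d$ with the Euclidean distance. A tour is \emph{$k$-optimal} if no exchange of at most $k$ of its edges produces a shorter tour. The \emph{$k$-Opt heuristic} applies such exchanges to an arbitrary initial tour until it is $k$-optimal. Its approximation ratio is therefore the supremum, over instances with $n$ cities, of the length of a longest $k$-optimal tour divided by the length of an optimal tour.

For every fixed $d\ge2$, Chandra, Karloff, and Tovey~\cite{CKT} proved that the ratio of 2-Opt lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. Brodowsky, Hougardy, and Zhong~\cite{BHZ}, extending~\cite{BH}, showed that for $d=2$ and constant $k$ the ratio is $\Theta(\log n/\log\log n)$. Their upper bound relies on planarity, and they explain why their proof does not carry over to $d=3$. To our knowledge the gap for $d\ge3$ has remained open, as have the leading constant and the dependence on $k$, even in the plane.

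Our main result answers all three questions. Logarithms are to base~2, and we put $\mu_2:=2$ and $\mu_k:=1$ for $k\ge3$.

\begin{theorem}\label{thm:main}
For all $d\ge2$ and $2\le k\le n$, the approximation ratio of the $k$-Opt heuristic for $d$-dimensional Euclidean TSP instances with $n$ cities is
\[
(\mu_k+o(1))\,\frac{\log n}{\log(k\log n)}+O(1).
\]
Here $o(1)$ stands for $O(\log\log\log n/\log\log n)$, and all implied constants are absolute.
\end{theorem}

\begin{corollary}
In every dimension $d\ge2$ the ratio is $(2+o(1))\log n/\log\log n$ for $k=2$, and $(1+o(1))\log n/\log\log n$ for every constant $k\ge3$.
\end{corollary}

So in the worst case 3-Opt is asymptotically twice as good as 2-Opt, and a larger constant $k$ brings no further gain. The ratio is bounded if and only if $k=n^{\Omega(1)}$. Throughout the paper we abbreviate
\[
\lambda:=\log n,\qquad \Lambda:=\frac{\lambda}{\log(k\lambda)},\qquad \varepsilon_n:=\frac{\log\log\lambda}{\log\lambda},
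\]
and assume that $n$ is sufficiently large and $2\le k\le n$. Theorem~\ref{thm:main} is the combination of the next two results.

\begin{theorem}\label{thm:upper}
In a Euclidean TSP instance of any dimension, a $k$-optimal tour is at most $(\mu_k+O(\varepsilon_n))\Lambda+O(1)$ times as long as an optimal tour.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an instance with $n$ cities in the Euclidean plane that has a $k$-optimal tour at least $(\mu_k-O(\varepsilon_n))\Lambda-O(1)$ times as long as an optimal tour.
\end{theorem}

For large $k$ the upper bound needs no geometry, so that the plane is asymptotically as bad as any metric space.

\begin{theorem}\label{thm:metric}
Let $\beta>0$ be constant. For $k\ge(\log n)^{1+\beta}$ the approximation ratio of the $k$-Opt heuristic for the metric TSP is $\Theta(\log n/\log k)$. For $\log k\ge(\log\log n)^2$ it is $(1+O(\varepsilon_n))\Lambda+O(1)$.
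\end{theorem}

\subparagraph*{Related Results.}
For the metric TSP the ratio of 2-Opt is $\sqrt{n/2}$~\cite{HZZ}, and Zhong~\cite{Zho} proved the upper bound $O(n^{1/k})$ for fixed $k\ge3$. It is remarked in the introduction of the arXiv version of~\cite{BHZ} that the ratio is therefore constant for $k=\Omega(\log n)$. Theorem~\ref{thm:lower} shows that Zhong's bound cannot be extrapolated in this way: for $k=\lceil\log n\rceil$ the ratio is still $\Omega(\log n/\log\log n)$ in the plane. For the running time of $k$-Opt we refer to~\cite{HHH}.

Several of our ideas have predecessors. A curve of finite length is almost straight at most places and scales. This is the content of the analyst's traveling salesman theorem of Jones~\cite{Jon} and of its extensions to $\mathbb{R}^d$, Hilbert space, and doubling metrics~\cite{Oki,Sch,DS}. We do not use these theorems, but Lemma~\ref{lem:tracks} is a discrete statement in their spirit. Its potential function is a discrete version of the maximum distance problem; see~\cite{AGN}. Counting tour edges of similar length by a packing argument goes back to~\cite{CKT}. Zhong~\cite{Zho} reconnects subtours by doubled edges, and for graph metrics he uses that shortest paths representing the edges of a 2-optimal tour share no directed edge. Section~\ref{sec:large} uses the ball growing technique of Awerbuch~\cite{Awe}. Our lower bound follows~\cite{CKT,BHZ} in running a tour back and forth through ever finer layers. To get the exact constant we bend the layers and grade the lengths of their edges.

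\subparagraph*{Organization of the paper.}
Section~\ref{sec:tours} collects properties of $k$-optimal tours and isolates the only geometric fact that the upper bound needs. We then group the tour edges into about $\Lambda$ bands according to their lengths. In Section~\ref{sec:tracks} we assign to each band a tree that is no longer than an optimal tour, and show that most edges are closely followed by a path in their tree. In Section~\ref{sec:overlap} we show that these paths cover the tree essentially at most $\mu_k$ times. Section~\ref{sec:upper} completes the upper bounds and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Other norms and metrics are treated in Section~\ref{sec:norms}.

\section{Properties of $k$-Optimal Tours}\label{sec:tours}

In Sections~\ref{sec:tours} to~\ref{sec:upper}, $(V,c)$ is a metric space with $n$ cities, $T$ is an optimal tour, and $S$ is a $k$-optimal tour. We scale the metric so that $c(T)=1$. We identify tours with their edge sets and write $c(F)$ for the total length of a set or multiset $F$ of edges. Let $\nu(t)$ be the number of edges of $T$ that are longer than $t$. Then $\int_0^\infty\nu(t)\,dt=1$.

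We fix an orientation of $S$. Any two distinct edges $(a,b)$ and $(x,y)$ of $S$ satisfy the 2-optimality condition
\begin{equation}\label{eq:2opt}
c(a,b)+c(x,y)\le c(a,x)+c(b,y).
\end{equation}

\subsection{Exchanging Edges}

\begin{lemma}\label{lem:euler}
Let $F\subseteq S$ and let $J$ be a multiset of edges such that the multigraph $S-F+J$ on $V$ is connected and has even degrees. Suppose that at most $k-|F|$ cities are incident with $J$ but not with $F$. Then $c(F)\le c(J)$.
\end{lemma}

\begin{proof}
We may assume $F\neq\emptyset$. As long as some city is incident with $J$ but not with $F$, add an edge of $S$ at this city to both $F$ and $J$. This changes neither the multigraph nor $c(F)-c(J)$, and in the end $|F|\le k$. Now $S-F$ consists of disjoint paths, possibly single cities, which $J$ meets only at their ends. An Euler tour of $S-F+J$ traverses each of these paths in one piece. Shortcutting it gives a tour that contains $S-F$ and has length at most $c(S)-c(F)+c(J)$. This tour is not shorter than $S$.
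\end{proof}

The next lemma removes the connectivity requirement, at a price that sums to at most $2c(T)$ over the whole tour. Put $m:=\lfloor k/3\rfloor$.

\begin{lemma}\label{lem:prices}
There is a function $\pi:S\to\mathbb{R}_{\ge0}$ with $\pi(S)\le1$ and the following property. If $F\subseteq S$ has at most $m$ edges and the multiset $J$ has the same vertices of odd degree as $F$, then $c(F)\le c(J)+2\pi(F)$.
\end{lemma}

\begin{proof}
For $t\ge0$ let $T_t$ consist of the edges of $T$ of length at most $t$. Choose a minimal set $A_t\subseteq S$, depending only on $T_t$, such that $T_t+A_t$ connects $V$. Then $|A_t|\le\nu(t)$. Let $\pi(e)$ be the Lebesgue measure of $\{t:e\in A_t\}$. Then $\pi(S)\le1$.

Given $F$, scan the edges of $T$ in order of increasing length and add an edge to $S-F$ whenever it joins two components. Let $R$ be the set of added edges, so that $|R|\le|F|$. The graph $S-F+T_t$ has at most $|F\cap A_t|+1$ components. Hence at most $|F\cap A_t|$ edges of $R$ are longer than $t$, and integration over $t$ gives $c(R)\le\pi(F)$.

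The multiset $J$ contains edge-disjoint paths that pair up its odd vertices. So there is a perfect matching $M$ on these vertices with $c(M)\le c(J)$. Apply Lemma~\ref{lem:euler} to $F$ and to $M$ together with two copies of $R$. At most $2|F|\le k-|F|$ cities are incident with these edges but not with $F$.
\end{proof}

\subsection{Sparse Tours}

An edge $e$ has \emph{scale} $r$ if $r/2<c(e)\le r$. The \emph{excess} of a point $p$ over $e=(a,b)$ is
\[
\ex(e,p):=c(a,p)+c(p,b)-c(a,b).
\]
For $D\ge1$ we call $S$ \emph{$D$-sparse} if, for every $r>0$ and every city $p$, at most $D$ edges $e\in S$ of scale $r$ satisfy $\ex(e,p)\le r/D$.

\begin{lemma}\label{lem:euclid}
In a Euclidean instance of any dimension, every 2-optimal tour is $32$-sparse.
\end{lemma}

\begin{proof}
Suppose that five edges of scale $r$ satisfy $\ex(e,p)\le r/32$. Each has an end at distance more than $r/4$ from $p$. By symmetry we may assume that for three of them this end is the tail. Among three unit vectors, two have inner product at least $-1/2$, because the squared norm of their sum is nonnegative. So there are two edges $(a,b)$ and $(x,y)$ for which $s:=c(a,p)$ and $t:=c(x,p)$ exceed $r/4$ and $c(a,x)^2\le(s+t)^2-st$. This gives
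\[
c(a,x)\le s+t-\frac{st}{2(s+t)}<s+t-\frac r{16}.
\]
Adding $c(b,y)\le c(b,p)+c(p,y)$ we obtain $c(a,x)+c(b,y)<c(a,b)+c(x,y)$, contrary to~\eqref{eq:2opt}.
\end{proof}

Theorem~\ref{thm:upper} is thus a special case of the following statement.

\begin{theorem}\label{thm:sparse}
A $D$-sparse $k$-optimal tour $S$ in a metric space satisfies
\[
c(S)/c(T)\le(\mu_k+O(\varepsilon_n))\Lambda+O(1),
\]
where the implied constants depend only on $D$.
\end{theorem}

Until the end of Section~\ref{sec:overlap} we assume that $S$ is $D$-sparse, and implied constants may depend on $D$. We use sparsity in the following form.

\begin{lemma}\label{lem:packing}
Let $P$ be a path of length at most $8r$ whose vertices are cities. Only $O(1)$ edges $e\in S$ of scale $r$ satisfy $\ex(e,p)\le r/(2D)$ for some vertex $p$ of $P$.
\end{lemma}

\begin{proof}
Choose at most $32D+1$ vertices of $P$ such that every vertex of $P$ is within distance $r/(4D)$ of a chosen one. The function $\ex(e,\cdot)$ is 2-Lipschitz, so each edge in question has $\ex(e,p')\le r/D$ for some chosen $p'$.
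\end{proof}

\section{Skeletons and Tracks}\label{sec:tracks}

For $\rho\ge0$ let $\Phi(\rho)$ be the minimum length of a tree $H$ on a subset of $V$ such that every city is within distance $\rho$ of a vertex of $H$. A tree attaining the minimum is a \emph{$\rho$-skeleton}. The function $\Phi$ is nonincreasing and $0\le\Phi\le1$. We write $d_H$ for the distance along $H$.

Fix a number $\eta$ with $0<\eta\le1/(6D)$. A \emph{track} in $H$ of an edge $e=(a,b)\in S$ is a path $Q$ in $H$, directed from a vertex $a'$ to a vertex $b'$, such that
\begin{itemize}
\item $c(a,a')\le\eta c(e)$ and $c(b,b')\le\eta c(e)$,
\item $c(Q)\le(1+\eta)c(e)$, and
\item every edge of $Q$ has length at most $\eta c(e)$.
\end{itemize}
We show that many edges of scale $r$ without a track force $\Phi$ to drop. The idea is that such an edge is a shortcut for $H$: we can insert it and delete a longer piece of $H$. Since $\Phi$ can drop by at most~1 in total, most edges will have tracks.

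\begin{lemma}\label{lem:tracks}
Let $r>0$, $t:=\eta r/16$, and $\rho\le t/4$, and let $H$ be a $\rho$-skeleton. The number of edges of $S$ of scale $r$ that have no track in $H$ is
\[
O\left(1+\nu(t/2)+\frac{\Phi(\rho)-\Phi(3r)}{t}\right).
\]
\end{lemma}

\begin{proof}
Write $\nu:=\nu(t/2)$ and $\Delta:=\Phi(\rho)-\Phi(3r)$.

\medskip\noindent\emph{Step 1: pruning the tree.}
Call an edge of $H$ \emph{heavy} if it is longer than $t$. Moving each city to a nearest vertex of $H$ turns the edges of $T$ of length at most $t/2$ into edges of length at most $t$. So the pairs at distance at most $t$ form a graph on $V(H)$ with at most $\nu+1$ components. As $H$ is a minimum spanning tree of $V(H)$, it has at most $\nu$ heavy edges.

Let $H_1$ be a minimal subtree of $H$ such that every vertex of $H$ is within $d_H$-distance $2t$ of a vertex of $H_1$. For each city $v$ fix an \emph{anchor} $v'\in V(H_1)$ with $c(v,v')\le3t$. Since $3t\le3r$ we have $c(H_1)\ge\Phi(3r)$, that is, $c(H)-c(H_1)\le\Delta$.

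Let $z$ be a leaf of $H_1$ whose edge in $H_1$ is not heavy. By minimality, some vertex of $H$ has $d_H$-distance more than $2t$ from $H_1-z$. Its path to $H_1$ ends in $z$ and is longer than $t$. These paths are disjoint for different leaves and use no edge of $H_1$. Hence $H_1$ has at most $\Delta/t+2\nu$ leaves.

Call a vertex of $H_1$ \emph{special} if its degree in $H_1$ is not~2 or if it is incident with a heavy edge of $H_1$. In a tree, the degrees that are at least~3 sum to at most three times the number of leaves. So the degrees of the special vertices sum to $O(\nu+\Delta/t)$.

\medskip\noindent\emph{Step 2: edges near special vertices.}
For an edge $e=(a,b)\in S$ of scale $r$ let $N_e$ be the set of vertices of $H_1$ within $d_H$-distance $4r$ of $a'$. Both $\ex(e,a')$ and $\ex(e,b')$ are at most $6t\le r/(2D)$. By Lemma~\ref{lem:packing},
\begin{equation}\label{eq:anchors}
\text{a path of length at most $8r$ contains anchors of only $O(1)$ edges of scale $r$.}
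\end{equation}
The vertices of $H_1$ within $d_H$-distance $4r$ of a special vertex are covered by $O(1+\nu+\Delta/t)$ paths of length at most $4r$. Indeed, it suffices to start at each special vertex along each incident edge and to continue through vertices of degree~2. By~\eqref{eq:anchors} there are only $O(1+\nu+\Delta/t)$ edges $e$ for which $N_e$ contains a special vertex.

Let $B$ be the set of the remaining edges of scale $r$ that have no track. For $e=(a,b)\in B$ the set $N_e$ spans a path of length at most $8r$, and
\begin{equation}\label{eq:stretch}
d_H(a',b')>c(e)+7t.
\end{equation}
Otherwise the path from $a'$ to $b'$ would stay in $N_e$ and would be a track, because $8t<\eta c(e)$.

\medskip\noindent\emph{Step 3: shortening the tree.}
Draw an arc from $e\in B$ to $f\in B\setminus\{e\}$ if $N_e$ contains the anchor of an end of $f$. By~\eqref{eq:anchors} the outdegrees are $O(1)$. So there is a set $B'\subseteq B$ that spans no arc and satisfies $|B|=O(|B'|)$.

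Starting from $H_1$, we modify the tree once for each $e=(a,b)\in B'$. Consider the path from $a'$ to $b'$ in the current tree, and let $Q$ be its shortest initial segment of length at least $c(e)+7t$. Delete the edges and inner vertices of $Q$, and insert the edge $\{a',b'\}$.

We verify inductively that this is possible, that $Q$ is a path of $H_1$ of length at most $2r$, and that the result is a tree. An earlier step, for an edge $f=(x,y)\in B'$, has deleted only vertices within $d_H$-distance $2r$ of $x'$. It has changed the incident edges only at such vertices and at $y'$. Since $a',b'\notin N_f$, both $a'$ and $b'$ are still present. Since $x',y'\notin N_e$, every vertex of $H_1$ within $d_H$-distance $2r$ of $a'$ is still present and has exactly its two original edges, neither of which is heavy. So the path from $a'$ to $b'$ initially follows $H_1$. By~\eqref{eq:stretch} the segment $Q$ exists, and $c(Q)\le c(e)+8t\le2r$. Its inner vertices have degree~2. Deleting it thus leaves two components, which the new edge joins.

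The new edge has length at most $c(e)+6t$, so each step saves at least $t$. The anchors of the edges of $B'$ are never deleted, and each deleted vertex is within distance $2r$ of one of them. Every city is therefore within distance $2r+3t\le3r$ of a vertex of the final tree. Hence $\Phi(3r)\le\Phi(\rho)-|B'|\,t$, and $|B|=O(\Delta/t)$.
\end{proof}

\section{The Overlap Lemmas}\label{sec:overlap}

In this section we fix a skeleton $H$ and consider edges $e\in S$, each with a fixed track $Q_e$ in $H$. For $e=(a,b)$ let $P_e$ be the walk that starts in $a$, follows $Q_e$, and ends in $b$. Then
\begin{equation}\label{eq:walk}
c(P_e)\le(1+3\eta)c(e),\qquad c(Q_e)\ge(1-2\eta)c(e),\qquad \ex(e,p)\le3\eta c(e)\ \text{ for }p\in V(Q_e).
\end{equation}
As $H$ is a tree, the common edges of two tracks $Q_e$ and $Q_f$ form a path, unless there are none. We denote their total length by $\omega(e,f)$. The two tracks traverse this path in the same direction or in opposite directions. The difference between $k=2$ and $k=3$ in Theorem~\ref{thm:main} comes from the next lemma.

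\begin{lemma}\label{lem:pair}
Let $e\ne f$ with $c(f)\le c(e)$. If $k\ge3$, or if the two tracks traverse their common path in the same direction, then $\omega(e,f)\le8\eta c(e)$.
\end{lemma}

\begin{proof}
Let $e=(a,b)$, $f=(x,y)$, and $\omega:=\omega(e,f)>0$. Suppose that $Q_e$ traverses the common path from $u$ to $v$. The four parts of $P_e$ and $P_f$ before and after the common path have total length
\[
X\le c(e)+c(f)+6\eta c(e)-2\omega.
\]
If $Q_f$ also runs from $u$ to $v$, then $c(a,x)+c(b,y)\le X$, and~\eqref{eq:2opt} gives $\omega\le3\eta c(e)$.

Now let $Q_f$ run from $v$ to $u$, and let $k\ge3$. Some vertex $z$ divides the common path into two parts of length at most $\omega/2+\eta c(e)$ each. The graph $S-\{e,f\}$ consists of a path from $b$ to $x$ and a path from $y$ to $a$. By symmetry we may assume that the city $z$ lies on the first one. Let $J$ consist of $\{x,b\}$, $\{a,z\}$, and $\{z,y\}$, where a loop is omitted. Then $S-\{e,f\}+J$ is connected and has even degrees. We bound $c(x,b)$ by going through $v$, and $c(a,z)$ and $c(z,y)$ by going through $u$. Lemma~\ref{lem:euler} yields
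\[
c(e)+c(f)\le c(J)\le X+2d_H(u,z)\le c(e)+c(f)+8\eta c(e)-\omega.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:many}
Let $F=\{e,f_1,\dots,f_j\}$ consist of $j+1\le m$ edges, and assume $\pi(F)\le\eta c(F)$. Then $\sum_{i=1}^j\omega(e,f_i)\le5\eta c(F)$.
\end{lemma}

\begin{proof}
Take the multiset union of the walks $P_g$, $g\in F$, and remove pairs of equal edges as long as possible. The resulting set $J$ has the same odd vertices as $F$. An edge of $Q_e$ that lies on $h$ of the tracks $Q_{f_i}$ loses at least $2\lfloor(h+1)/2\rfloor\ge h$ copies. Hence $c(J)\le(1+3\eta)c(F)-\sum_i\omega(e,f_i)$. Now apply Lemma~\ref{lem:prices}.
\end{proof}

We can now bound a whole band of edges, whose lengths may differ by a factor of almost $k/\eta$.

\begin{lemma}\label{lem:band}
Let $10\eta\le\delta\le1$ and $2\le K\le k\delta/(100\eta)$. Let $F\subseteq S$ be a set of edges with lengths in an interval $(s,Ks]$. Assume that each $e\in F$ has a track in $H$ and satisfies $\pi(e)\le\eta c(e)$. Then
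\[
\bigl(1-O(\eta/\delta+\delta\log K)\bigr)\,c(F)\le\mu_k\,c(H).
\]
\end{lemma}

\begin{proof}
If $k=2$, we replace each edge of $H$ by two opposite arcs and regard tracks as sets of arcs. Accordingly, we then redefine $\omega(e,f):=0$ for tracks with opposite directions. For every $k$, the tracks now lie in a graph of total length $\mu_kc(H)$, and Lemma~\ref{lem:pair} applies to all pairs.

Order $F$ by nonincreasing length. We say that $e$ \emph{covers} $f$ if $e$ precedes $f$ and $\omega(e,f)\ge\delta c(f)$. We claim that the edges covered by $e$ have total length at most $10\eta c(e)/\delta$.

If $k\le5$, then $\omega(e,f)\le8\eta Kc(f)<\delta c(f)$, so nothing is covered. Let $k\ge6$, so that $m-1\ge k/8$. If $e$ covers $f_1,\dots,f_j$ with $j\le m-1$, then Lemma~\ref{lem:many} and $\delta\ge10\eta$ give
\[
\sum_{i=1}^j c(f_i)\le10\eta c(e)/\delta.
\]
For $j=m-1$ the left side would be at least $kc(e)/(8K)>10\eta c(e)/\delta$. So $e$ covers fewer than $m-1$ edges, and the inequality applies to all of them together. This proves the claim. Thus the edges that are not covered have total length at least $(1-10\eta/\delta)c(F)$.

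Let $f$ be such an edge. Every edge preceding $f$ has one of $O(\log K)$ scales $r\ge c(f)$ that are powers of two. For each such $r$ we have $c(Q_f)\le2r$. By~\eqref{eq:walk}, $3\eta\le1/(2D)$, and Lemma~\ref{lem:packing}, the tracks of only $O(1)$ edges of scale $r$ meet $Q_f$. Each preceding track shares a length of less than $\delta c(f)$ with $Q_f$. So the part of $Q_f$ that lies on no preceding track has length at least $(1-2\eta-O(\delta\log K))c(f)$. These parts are disjoint for different $f$, and the lemma follows.
\end{proof}

\section{Proof of the Upper Bounds}\label{sec:upper}

The edges of $S$ of length at most $1/n$ have total length at most~1, and no edge is longer than~1. Given $K\ge2$, we divide the remaining edges into $\lceil\lambda/\log K\rceil$ \emph{bands}. Band $i\ge0$ contains those with length in $(K^{-i-1},K^{-i}]$.

\subsection{Large Values of $k$}\label{sec:large}

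Here we do not assume that $S$ is sparse, and all constants are absolute.

\begin{lemma}\label{lem:large}
There is a constant $0<\gamma<1$ with the following property. If $0<\varepsilon\le1/2$ and $K:=\gamma\varepsilon^3k/\lambda\ge2$, then $c(S)\le(1+O(\varepsilon))\lambda/\log K+O(1)$.
\end{lemma}

\begin{proof}
Let $F$ be a band, with lengths in $(s,Ks]$. Cut $T$ greedily into vertex-disjoint paths of length at most $Ks/\varepsilon$, which we call \emph{pieces}. Their number $N$ satisfies $N-1\le\varepsilon/(Ks)$. Contracting the pieces turns $F$ into a multigraph, possibly with loops.

We partition this multigraph into connected \emph{clusters}. Choose a vertex, and let $w_j$ be the total length of the edges with both ends at most $j$ steps away from it. Take the least $j\ge0$ with $w_{j+1}\le(1+\varepsilon)w_j$. Make the ball of radius $j$ a cluster, delete it, and repeat with the remaining multigraph. The edges leaving the ball have length at most $\varepsilon w_j$ in total. So the set $F'$ of edges inside clusters satisfies $c(F)\le(1+\varepsilon)c(F')$. A nonzero $w_j$ lies between $s$ and $nKs\le n^2s$, so all radii are $O(\lambda/\varepsilon)$. Consequently any two cities of a cluster are at distance at most some $\Delta=O(Ks\lambda/\varepsilon^2)$.

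The cities of each cluster are spanned by a tree that consists of its pieces and of edges of $F'$. These trees have total length at most $1+(N-1)Ks\le1+\varepsilon$. Let $J$ be the sum modulo~2 of the tree paths joining the ends of the edges of $F'$. Then $c(J)\le1+\varepsilon$. The disjoint union of $F'$ and $J$ has even degrees, so it decomposes into cycles, each within one cluster.

Suppose that such a cycle has $j>m$ edges from $F'$. We split it into at most $2j/m$ paths with at most $m$ edges from $F'$ each, and close every path by an extra edge of length at most $\Delta$. Now Lemma~\ref{lem:prices} applies to every cycle, with the edges from $F'$ on one side and the other edges on the other. Summation gives
\[
c(F')\le1+\varepsilon+2\pi(F')+2|F'|\Delta/m.
\]
As $|F'|\le c(F')/s$, the last term is $O(\gamma\varepsilon)c(F')$. This is at most $\varepsilon c(F')$ if $\gamma$ is small enough. Thus $c(F)\le(1+O(\varepsilon))(1+2\pi(F))$. Sum over all bands and use $\pi(S)\le1$.
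\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
The lower bounds follow from Theorem~\ref{thm:lower} and the fact that the ratio is at least~1. For $k\ge\lambda^{1+\beta}$ apply Lemma~\ref{lem:large} with $\varepsilon=1/2$. Then $\log K=\Omega(\log k)$. For $\log k\ge\log^2\lambda$ apply it with $\varepsilon=1/\log\lambda$. Then $\log K=\log(k\lambda)-O(\log\lambda)=(1-O(1/\log\lambda))\log(k\lambda)$.
\end{proof}

\subsection{Small Values of $k$}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By the upper bound just proved we may assume $\log k\le\log^2\lambda$. Put
\[
\eta:=\frac{\log^5\lambda}{\lambda},\qquad\delta:=\frac1{\log^3\lambda},
\]
and let $K$ be the largest power of two not exceeding $k\delta/(100\eta)$. Then
\[
\log K=(1-O(\varepsilon_n))\log(k\lambda)\qquad\text{and}\qquad\log(K/\eta)=O(\log^2\lambda).
\]
For band $i$ choose a $\rho_i$-skeleton, where $\rho_i:=\eta K^{-i-1}/64$. Call an edge $e$ of a band \emph{regular} if it has a track in the skeleton of its band and $\pi(e)\le\eta c(e)$. Skeletons have length at most~1. By Lemma~\ref{lem:band} the regular edges of each band have total length at most $\mu_k+O(1/\log\lambda)$. Altogether they contribute at most $(\mu_k+O(\varepsilon_n))\Lambda+O(1)$.

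The edges with $\pi(e)>\eta c(e)$ have total length at most $1/\eta$. To bound the edges without a track, let $r\le1$ range over the powers of two. All the edges of scale $r$ that lie in a band lie in the same band $i$, and $\eta r/(64K)\le\rho_i\le\eta r/64$. By Lemma~\ref{lem:tracks} the edges without a track have total length
\[
O\left(\sum_r r+\sum_r r\,\nu\Bigl(\frac{\eta r}{32}\Bigr)+\frac1\eta\sum_r\Bigl(\Phi\Bigl(\frac{\eta r}{64K}\Bigr)-\Phi(3r)\Bigr)\right).
\]
The first sum is~2. An edge $g\in T$ contributes at most $64c(g)/\eta$ to the second sum, which is therefore at most $64/\eta$. The third sum is $O(\log(K/\eta))$ by telescoping, since $\Phi$ is monotone with values in $[0,1]$. So the edges of the bands that are not regular have total length
\[
O\bigl(\eta^{-1}\log(K/\eta)\bigr)=O(\lambda/\log^3\lambda)=O(\Lambda/\log\lambda).\qedhere
\]
\end{proof}

\section{Proof of the Lower Bound}\label{sec:lower}

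In this section we prove Theorem~\ref{thm:lower}. We drop the normalization $c(T)=1$, all constants are absolute, and $\mu:=\mu_k$. The tour will run through about $\mu\Lambda$ almost horizontal layers, and then through a second copy of them. Each layer bends away from the long edges of the previous one at a small angle $\theta$. This creates an excess of order $\theta^2$, and it lengthens the layer only by a factor $1+O(\theta^2)$. An optimal tour essentially needs just the last layer of each copy.

Choose powers of two $\theta$ and $q$ such that, with $\eta:=\theta^2$,
\[
\lambda\log^2\lambda\le1/\eta<4\lambda\log^2\lambda\qquad\text{and}\qquad32k/\eta\le q<64k/\eta.
\]
Put
\[
L:=\left\lfloor\frac{\lambda}{\log(64q)}\right\rfloor-5\qquad\text{and}\qquad W:=(64q)^Lq^4.
\]
Then $L\ge(1-O(\varepsilon_n))\Lambda-6$ and $\eta L\le1/\log^2\lambda$. We may assume $L\ge1$, as otherwise there is nothing to prove.

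\subsection{The Construction}

A \emph{dyadic interval} has the form $[j2^h,(j+1)2^h]$ with $j,h\in\mathbb{Z}$. For such an interval $I$, let $Z(I)$ consist of its ends and its midpoint, and let $\tau_I(x):=\dist(x,\mathbb{R}\setminus I)$ be the tent function over $I$. The \emph{children} of $I$ are the maximal dyadic intervals $J\subseteq I$ with $\dist(J,Z(I))\ge q|J|$. They form a Whitney decomposition: they have disjoint interiors and cover $I\setminus Z(I)$. By maximality, every child $J$ satisfies
\begin{equation}\label{eq:whitney}
q|J|\le\dist(x,Z(I))\le3q|J|\qquad\text{for all }x\in J.
\end{equation}
In particular $|J|\le|I|/(4q)$.

We define functions $\varphi_0,\dots,\varphi_L$ on $[0,W]$ and \emph{active} intervals of levels $0,\dots,L$. Let $\varphi_0:=0$, and let $[0,W]$ be the only active interval of level~0. Given level $i$, put
\[
\varphi_{i+1}:=\varphi_i+\theta\sum_{I\text{ active of level }i}\tau_I.
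\]
A child $J$ of an active interval of level $i$ is active of level $i+1$ if $|J|\ge q^2$ and the slope of $\varphi_{i+1}$ on $J$ lies in $[-1/2,1/2]$. By induction, $\varphi_i$ is affine on each active interval of level $i$, and $\varphi_{i+1}$ is affine on both halves of it. All $\varphi_i$ are 1-Lipschitz, vanish at $0$ and $W$, and take values in $[0,\theta W]$. The \emph{core} of an active interval $I$ is obtained by removing a length of $\eta|I|$ at both ends. Its ends are integers.

The \emph{layers} are the graphs of the $2\mu L$ functions
\[
\varphi_i+8i+4\sigma+4\theta Ws\qquad(1\le i\le L,\quad 0\le\sigma<\mu,\quad s\in\{0,1\}).
\]
We call $i$ the \emph{level} and $s$ the \emph{stack} of a layer. For $\mu=2$, two layers that differ only in $\sigma$ are \emph{twins}. Any two layers have vertical distance at least~4 everywhere, and at least $2\theta W$ if they are in different stacks.

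On a layer of level $i$ we place a city at every integer abscissa that is not in the interior of the core of an active interval of level $i$. Consecutive cities of a layer are joined by an edge. The edges over the cores are \emph{long}. The long edge of an interval $I$ has length between $2$ and $2|I|$.

Number the layers from bottom to top. We join layers $j$ and $j+1$ at their right ends if $j$ is odd, and at their left ends if $j$ is even. Each such \emph{connector} is an axis-parallel path of three segments, whose vertical segment has abscissa $W+2$ or $-2$, respectively. A final connector with vertical segment at abscissa $-4$ joins the left ends of the last and the first layer. On the connectors we place cities at all points of $(2\mathbb{Z})^2$ and join consecutive ones.

The result is a tour $S$ that traverses consecutive layers in opposite directions, and
\begin{equation}\label{eq:lengthS}
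c(S)\ge2\mu LW.
\end{equation}
The edges of $S$ that are not long are called \emph{short}. They have length at most~2, while any two cities that are not adjacent in $S$ have distance at least~2. The number of cities is at most $4L(W+1)+O(\theta W)\le qW\le n$.

\subsection{The Length of an Optimal Tour}

\begin{lemma}\label{lem:cover}
The active intervals of level $L$ cover all but an $O(\eta)$ fraction of $[0,W]$.
\end{lemma}

\begin{proof}
Choose $x\in[0,W]$ uniformly at random. Almost surely there is a unique sequence of intervals $[0,W]=I_0\supset I_1\supset\dots\supset I_L$ containing $x$ in which each is a child of the previous one. Given $I_0,\dots,I_j$, the point $x$ is uniform in $I_j$. Hence $U:=4\dist(x,Z(I_j))/|I_j|$ is uniform in $[0,1]$. By~\eqref{eq:whitney} we have $|I_j|/|I_{j+1}|\le12q/U$. As $\mathbb{E}[U^{-1/2}]=2$, it follows that
\[
\mathbb{E}\bigl[(W/|I_L|)^{1/2}\bigr]\le(2\sqrt{12q})^L\le(64q)^{L/2}.
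\]
By Markov's inequality, $|I_L|<q^2$ has probability at most $1/q\le\eta$.

Let $\xi_j\in\{1,-1\}$ be the slope of $\tau_{I_j}$ at $x$. It is determined by $I_j$ and $I_{j+1}$, and it is unbiased given $I_0,\dots,I_j$. So the $\xi_j$ are independent uniform signs. By Hoeffding's inequality~\cite{Hoe}, a sum of $j$ such signs exceeds $u$ in absolute value with probability at most $2e^{-u^2/(2j)}$. Thus the probability that $\theta|\xi_0+\dots+\xi_{j-1}|>1/2$ for some $j\le L$ is at most
\[
2Le^{-1/(8\eta L)}\le2\lambda e^{-(\log^2\lambda)/8}=O(\eta).
\]
If neither event occurs, then $I_0,\dots,I_L$ are all active.
\end{proof}

\begin{lemma}\label{lem:opt}
An optimal tour has length at most $(2+O(1/\log^2\lambda))W$.
\end{lemma}

\begin{proof}
The derivatives $\tau_I'$ for distinct dyadic intervals $I$ are orthogonal in $L^2$. Hence $\int_0^W(\varphi_L')^2\le\eta LW$, and the graph of $\varphi_L$ has length at most $(1+\eta L/2)W$. Join the top layers of the two stacks by two vertical segments of length $4\theta W$ to form a closed curve.

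Deleting the interiors of the long edges splits each layer into at most $W/q^2+1$ paths, which we call \emph{wires}. By Lemma~\ref{lem:cover} the wires of one layer have total length $O(\eta W)$. A wire of level $i$ contains a point whose abscissa $x$ is an end of an active interval of level $i$. There $\varphi_L(x)=\varphi_i(x)$, so a vertical segment of length at most $8L$ attaches the wire to the top layer of its stack. The connectors end on wires and have total length $O(\theta W)$.

Traversing the closed curve once, and the wires, attaching segments, and connectors twice, we get a closed walk through all cities. Its length is at most
\[
2W+O\bigl(\eta LW+\theta W+L^2W/q^2\bigr)=(2+O(1/\log^2\lambda))W.\qedhere
\]
\end{proof}

\subsection{Local Optimality}

\begin{lemma}\label{lem:kopt}
The tour $S$ is $k$-optimal.
\end{lemma}

\begin{proof}
Suppose that a shorter tour arises by exchanging at most $k$ edges. The symmetric difference of the two tours decomposes into closed walks that alternate between edges of $S$ and edges not in $S$. One of these walks, $C$, has a set $F$ of at most $k$ edges of $S$ with
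\begin{equation}\label{eq:gain}
c(C)<2c(F).
\end{equation}
If all edges of $F$ were short, they would have length at most~2 and the other edges of $C$ length at least~2, contradicting~\eqref{eq:gain}. So $F$ contains a long edge. Choose one, $e=\{a,b\}$, whose interval $I$ is as long as possible. Let $\Gamma$ be its layer, $i$ its level, $\ell$ the line through $e$, and $P$ the parent of $I$.

\medskip\noindent\emph{The position of $C$.}
By~\eqref{eq:gain} all vertices of $C$ are within distance $c(F)\le2k|I|$ of $a$. Their abscissas lie in the set $X:=\{x:\dist(x,I)\le2k|I|\}$. Since $2k<q$, this set lies in the interior of one half of $P$. So $C$ has no vertex on a connector, and $\Gamma$ coincides with $\ell$ over $X$.

The vertical distance from $a$ to any layer of smaller level in the same stack is at least $\theta q|I|$, by~\eqref{eq:whitney}. The vertical distance to any layer of the other stack is at least $2\theta W\ge\theta q|I|$. Since layers are 1-Lipschitz and $\theta q/\sqrt2>2k$, none of these layers contains a vertex of $C$.

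If $k=2$ and $C$ visits the twin of $\Gamma$, then $F$ consists of two parallel edges with opposite orientations. The exchange replaces these two sides of a trapezoid by its diagonals, which does not shorten the tour. So we may assume that every edge of $F$ lies on $\Gamma$ or on a \emph{higher layer}, that is, a layer of larger level in the same stack.

Consider a long edge of $F$ on a higher layer. Its interval is a proper descendant of a child $I'$ of $P$ that meets $X$. By~\eqref{eq:whitney} we have $q|I'|\le(3q+2k)|I|<4q|I|$, so $|I'|\le2|I|$. The edge thus has length at most $2|I'|/(4q)\le|I|/q$. Short edges satisfy this bound as well. Hence
\begin{equation}\label{eq:small}
\text{every edge of $F$ that is not a long edge of $\Gamma$ has length at most $|I|/q$.}
\end{equation}
We now contradict~\eqref{eq:gain} in each of three cases.

\medskip\noindent Case 1: All edges of $F$ lie on $\Gamma$.

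They are segments of $\ell$ with disjoint interiors. A closed walk through their ends has length at least $2c(F)$.

\medskip\noindent Case 2: $F$ contains at least two long edges of $\Gamma$.

Let $A$ be the total length of the long edges of $\Gamma$ in $F$. They are disjoint segments of $\ell$, and $e$ has distance at least $\eta|I|$ from the others. So $c(C)\ge2(A+\eta|I|)$. By~\eqref{eq:small} we have $c(F)\le A+k|I|/q\le A+\eta|I|$.

\medskip\noindent Case 3: $e$ is the only long edge of $\Gamma$ in $F$, and $C$ visits a higher layer.

Let $M$ be the maximum length of an edge of $F\setminus\{e\}$. If $M>2$, let $v$ be an end of an edge of $F\setminus\{e\}$ of length $M$. Otherwise let $v$ be any vertex of $C$ on a higher layer. In both cases $v$ is on a higher layer. We have $c(C)\ge2c(e)+\ex(e,v)$ and $c(F)\le c(e)+kM$. It therefore suffices to prove $\ex(e,v)\ge2kM$.

Let $x$ be the abscissa of $v$ and $t:=\tau_I(x)$. Name the ends of $e$ so that $a$ is horizontally at least as close to $v$ as $b$ is, and let $u$ be the unit vector pointing from $a$ to $b$. From $\|b-v\|\ge\langle b-v,u\rangle$ we get
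\begin{equation}\label{eq:excess}
\ex(e,v)\ge\|v-a\|-\langle v-a,u\rangle.
\end{equation}

Assume first that $t<\eta|I|/2$. Then $v$ lies horizontally at least $\eta|I|/2$ beyond $a$, on the side away from $b$. As the slope of $\ell$ is at most $1/2$ in absolute value, $v-a$ and $u$ form an angle of at least $60^\circ$. By~\eqref{eq:excess} and~\eqref{eq:small},
\[
\ex(e,v)\ge\|v-a\|/2\ge\eta|I|/4\ge8k|I|/q\ge2kM.
\]

Assume now that $t\ge\eta|I|/2$. The horizontal distance between $v$ and $a$ is $\bigl|t-\eta|I|\bigr|\le t$. The vertical height $h$ of $v$ above $\ell$ is at least $\theta t$. Hence $\|v-a\|\le\sqrt2\,t+h\le2h/\theta$ and $\dist(v,\ell)\ge h/\sqrt2$. By~\eqref{eq:excess},
\[
\ex(e,v)\ge\frac{\dist(v,\ell)^2}{2\|v-a\|}\ge\frac{\theta h}{8}\ge\frac{\eta t}{8}\ge\frac{4kt}{q}.
\]
It remains to check that $M\le2t/q$. If $M\le2$, this follows from $t\ge\eta q^2/2\ge q$. Otherwise $v$ is an end of a long edge of length $M$. The interval of this edge lies in a child of $I$ that contains $x$, and by~\eqref{eq:whitney} this child has length at most $t/q$.
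\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
To obtain exactly $n$ cities, subdivide one short edge on a wire by further cities. The closed walk in the proof of Lemma~\ref{lem:opt} visits these as well. The subdivided tour is still $k$-optimal: if a shorter tour omitted at most $k$ of its edges, then skipping the new cities would give a tour that is shorter than $S$ and omits at most $k$ edges of $S$. By~\eqref{eq:lengthS} and Lemma~\ref{lem:opt}, the ratio is at least
\[
(1-O(1/\log^2\lambda))\mu L\ge(\mu_k-O(\varepsilon_n))\Lambda-O(1).\qedhere
\]
\end{proof}

\section{Extension to Other Norms and Metrics}\label{sec:norms}

The upper bound used the Euclidean norm only in Lemma~\ref{lem:euclid}. That lemma holds in much greater generality. Recall that a metric space has \emph{doubling constant} $N$ if every ball can be covered by $N$ balls of half the radius.

\begin{theorem}\label{thm:general}
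The upper bound $(\mu_k+O(\varepsilon_n))\Lambda+O(1)$ on the approximation ratio of the $k$-Opt heuristic holds
\begin{enumerate}
\item[(a)] in metric spaces with bounded doubling constant, in particular for every norm on $\mathbb{R}^d$ with $d$ fixed;
\item[(b)] in every fixed uniformly convex normed space, in particular for the $p$-norm with fixed $1<p<\infty$, with constants independent of the dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sparse} it suffices to show that 2-optimal tours are $D$-sparse for a constant $D$.

(a) An edge of scale $r$ with $\ex(e,z)\le r$ has both ends within distance $2r$ of the city $z$. Cover this ball by $N^3$ balls of radius $r/4$. By~\eqref{eq:2opt}, two edges of scale $r$ cannot have their tails in one of these balls and also their heads in one of them. So we can take $D=N^6$.

(b) By uniform convexity there is a $\sigma\in(0,1]$ such that unit vectors with $\|u-v\|>2-\sigma$ satisfy $\|u+v\|\le1/2$. Among any three unit vectors $u,v,w$, two have distance at most $2-\sigma$. Indeed, if $\|u-v\|$ and $\|u-w\|$ both exceed $2-\sigma$, then $\|v-w\|\le1$. If $\|u-v\|\le2-\sigma$ and $s,t>r/4$, then
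\[
\|su-tv\|\le s+t-\sigma\min(s,t)<s+t-\sigma r/4.
\]
The proof of Lemma~\ref{lem:euclid} now applies with $D=8/\sigma$.
\end{proof}

For constant $k\ge2$ and $1\le p<\infty$, Brodowsky, Hougardy, and Zhong~\cite{BHZ} proved that the ratio is $\Omega(\log n/\log\log n)$ in the plane with the $p$-norm. In the plane, the $\infty$-norm is isometric to the 1-norm. We conclude:

\begin{corollary}
For constant $k\ge2$, $d\ge2$, and $1\le p\le\infty$, the approximation ratio of the $k$-Opt heuristic for $n$ points in $\mathbb{R}^d$ with the $p$-norm is $\Theta(\log n/\log\log n)$. For $1<p<\infty$ the implied constants do not depend on $d$.
\end{corollary}

For $p=\infty$ some dependence on $d$ is unavoidable, because every metric on $n$ points embeds isometrically into $\mathbb{R}^n$ with this norm. We have proved that the leading constant $\mu_k$ is attained for the Euclidean norm. Whether it is attained for every norm in dimension at least two is left open.

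\begin{thebibliography}{99}

\bibitem{AGN}
{\sc E.~Alvarado, S.~Ghinassi, and L.~Naples}, {\em Minimizers of the maximum distance problem via an analyst's traveling salesperson algorithm}, arXiv:2603.14119, 2026.

\bibitem{Awe}
{\sc B.~Awerbuch}, {\em Complexity of network synchronization}, J. ACM, 32 (1985), pp.~804--823.

\bibitem{BH}
{\sc U.~A. Brodowsky and S.~Hougardy}, {\em The approximation ratio of the 2-Opt heuristic for the Euclidean traveling salesman problem}, in STACS 2021, LIPIcs 187, pp.~18:1--18:15.

\bibitem{BHZ}
{\sc U.~A. Brodowsky, S.~Hougardy, and X.~Zhong}, {\em The approximation ratio of the $k$-Opt heuristic for the Euclidean traveling salesman problem}, SIAM J. Comput., 52 (2023); arXiv:2109.00069.

\bibitem{CKT}
{\sc B.~Chandra, H.~Karloff, and C.~Tovey}, {\em New results on the old $k$-opt algorithm for the traveling salesman problem}, SIAM J. Comput., 28 (1999), pp.~1998--2029.

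\bibitem{DS}
{\sc G.~C. David and R.~Schul}, {\em A sharp necessary condition for rectifiable curves in metric spaces}, arXiv:1902.04030, 2019.

\bibitem{HHH}
{\sc S.~Heimann, H.~P. Hoang, and S.~Hougardy}, {\em Closing all-exp gaps in local search for the traveling salesman problem and maximum constraint assignment}, arXiv:2610.31513, 2026.

\bibitem{Hoe}
{\sc W.~Hoeffding}, {\em Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc., 58 (1963), pp.~13--30.

\bibitem{HZZ}
{\sc S.~Hougardy, F.~Zaiser, and X.~Zhong}, {\em The approximation ratio of the 2-Opt heuristic for the metric traveling salesman problem}, Oper. Res. Lett., 48 (2020), pp.~401--404.

\bibitem{Jon}
{\sc P.~W. Jones}, {\em Rectifiable sets and the traveling salesman problem}, Invent. Math., 102 (1990), pp.~1--15.

\bibitem{Oki}
{\sc K.~Okikiolu}, {\em Characterization of subsets of rectifiable curves in $\mathbb{R}^n$}, J. London Math. Soc. (2), 46 (1992), pp.~336--348.

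\bibitem{Sch}
{\sc R.~Schul}, {\em Subsets of rectifiable curves in Hilbert space---the analyst's TSP}, J. Anal. Math., 103 (2007), pp.~331--375.

\bibitem{Zho}
{\sc X.~Zhong}, {\em On the approximation ratio of the $k$-Opt and Lin-Kernighan algorithm}, arXiv:1909.12755. Extended abstract in ESA 2020, LIPIcs 173, pp.~83:1--83:13.

\end{thebibliography}

\end{document}
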